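\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fk}{{\mathfrak{k}}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\e}{{\mathbf e}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Toric contact homology via Morse theory]{Contact homology of good toric contact manifolds via finite dimensional Morse theory}
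\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and Macarini proved, under a transversality assumption, that the cylindrical contact homology of a good toric contact manifold is a contact invariant which can be read off from the moment cone. We give a short proof of this theorem that needs no such assumption and uses no pseudo-holomorphic curves. Invariance comes from two inclusions between sublevel sets on a finite dimensional manifold, and the computation is a count of lattice points. In particular, classical Morse theory distinguishes infinitely many contact structures on $S^2\times S^3$ in one homotopy class.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Cylindrical contact homology, due to Eliashberg, Givental and Hofer~\cite{EGH}, is built from the closed Reeb orbits of a closed co-oriented contact manifold $(N^{2n+1},\xi)$. A contact form $\alpha$ is \emph{nondegenerate} if $\det(I-P_\gamma)\neq0$ for each contractible closed Reeb orbit $\gamma$, where $P_\gamma$ is the linearized return map. Such an orbit has degree
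\[
\deg\gamma=\mu_{CZ}(\gamma)+n-2\in\Z/2c\Z\,,
\]
where $\mu_{CZ}$ is the Conley-Zehnder index and $c\geq0$ generates $\langle c_1(\xi),\pi_2(N)\rangle$. The orbit is \emph{good} if its index has the same parity as that of the underlying simple orbit $\gamma_0$, i.e. if $\det(I-P_\gamma)$ and $\det(I-P_{\gamma_0})$ have the same sign. The good contractible orbits are a basis of a graded $\Q$-vector space $C_\ast(N,\alpha)$. Cylindrical contact homology is the homology of this space for a differential of degree $-1$ that counts pseudo-holomorphic cylinders.

\begin{defn}[\cite{AM1}]
A contact form is \emph{even} if it is nondegenerate and no contractible closed Reeb orbit has odd degree.
\end{defn}

For an even form the differential vanishes, however it is constructed, and the homology is $C_\ast(N,\alpha)$ itself. Its invariance is therefore a statement about Reeb orbits alone: any two even forms have equally many good contractible orbits in each degree.

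On the standard sphere this has a classical explanation. A contact form is given by a positive homogeneous Hamiltonian $H$ on $\C^{n+1}$, and its closed orbits are the critical points, with positive value, of the Rayleigh quotient
\[
z\longmapsto \frac{\text{symplectic area enclosed by the loop $z$}}{\int H(z(t))\,dt}\,.
\]
For an even form this function is equivariantly perfect, so inclusions of sublevel sets are injective in equivariant homology. If $H\leq H'\leq bH$, some of these inclusions factor through sublevel sets for $H'$. Hence $H'$ has at least as many orbits as $H$ in each degree.

Every good toric contact manifold is a reduction of a standard sphere, and we show that the same argument works after adding a Lagrange multiplier. The outcome is the following inequality.

\begin{prop} \label{prop:ineq}
Let $\alpha$ and $\alpha'$ be nondegenerate contact forms, not necessarily toric, on a good toric contact manifold $(N,\xi)$. If $\alpha$ is even, then
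\[
\rank C_j(N,\alpha)\leq\rank C_j(N,\alpha')\quad\text{for all $j\in\Z/2c\Z$.}
\]
\end{prop}

From it we obtain the main theorem of Abreu and Macarini~\cite[Theorem 1.3]{AM1}, with no restriction on dimension, fundamental group or first Chern class. Let $\nu_1,\dots,\nu_d\in\Z^{n+1}$ be the primitive inward normals to the facets of the moment cone $C$. They generate a lattice $\Lambda$ and a convex cone $C^\vee$. We will see that $c\Z=\{\sum m_j: m\in\Z^d,\ \sum m_j\nu_j=0\}$, so there is a homomorphism $h:\Lambda\to\Z/c\Z$ with $h(\nu_j)=1$ for all $j$.

\begin{thm} \label{thm:main1}
Every good toric contact manifold $(N,\xi)$ carries even toric contact forms. Up to isomorphism, the cylindrical contact homology $HC_\ast(N,\xi;\Q)=C_\ast(N,\alpha)$ is the same for all even contact forms $\alpha$, toric or not, and so is an invariant of $(N,\xi)$. It vanishes in odd degrees, and in even degrees it is determined by the moment cone as follows.
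\begin{itemize}
\item[(i)] If $c=0$, then
\[
\sum_{s\in\Z}\rank HC_{2s-2}(N,\xi;\Q)\,t^s=(1-t)^n\sum_{v\in\Lambda\cap\inte C^\vee}t^{h(v)}\,.
\]
\item[(ii)] If $c>0$, the rank is countably infinite in each even degree of $\Z/2c\Z$.
\end{itemize}
\end{thm}

Their application~\cite[Theorem 1.4]{AM1} then follows from Pick's formula.

\begin{thm} \label{thm:main2}
There are pairwise non-contactomorphic toric contact structures $\xi_k$, $k\in\N_0$, on $S^2\times S^3$, all with $c_1=0$ and homotopic as almost contact structures. The rank of $HC_j(S^2\times S^3,\xi_k;\Q)$ is $k$ for $j=0$, $2k+1$ for $j=2$, $2k+2$ for even $j\geq4$, and zero for all other $j$.
\end{thm}

\begin{rem}
The invariance proof in~\cite{AM1} rests on compactness, gluing and orientations for moduli spaces of punctured curves, and on a transversality assumption. The assumption was later avoided by means of equivariant symplectic homology, when $c_1(\xi)=0$ and either there is a smooth crepant toric filling or all degrees exceed $1$; see~\cite{AM2,BO,MR} and the discussion in~\cite{AMM}. Without such hypotheses one can turn to Pardon's virtual fundamental cycles~\cite{Pa} and Chaidez's treatment of linearization~\cite{Ch}, as Xie~\cite{Xi} does for prequantization bundles.

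Our proof uses none of these theories. Its analytic inputs are the contraction mapping principle, the equivariant Morse lemma and the Conley-Zehnder formula for the index of a linear Hamiltonian system. We do not reprove~\cite[Proposition 1.2]{AM1}, which concerns arbitrary contact manifolds and also certain forms with non-zero differential. Proposition~\ref{prop:ineq} takes its place.
\end{rem}

\begin{rem}
Several ideas come from earlier work. The finite dimensional reduction is that of Amann and Zehnder~\cite{AZ}, and equivariant Morse theory for contact forms on the sphere is due to Viterbo~\cite{Vi}. Lifting to $\C^d$ with Lagrange multipliers is Givental's method for toric symplectic manifolds~\cite{Gi}, adapted by Tervil~\cite{Te} to translated points on their prequantizations. Gutt~\cite{Gu} exploits parity in a similar way in Floer theory. Our final count over large balls is of the kind used for $L^2$-Betti numbers~\cite{DM}. The toric forms and the examples are those of~\cite{AM1}. For simply connected $N$, formula~(i) restates a theorem of Abreu, Macarini and Moreira~\cite{AMM}, and we use their subdivision of $C^\vee$. What is new here is the elementary proof of Proposition~\ref{prop:ineq}.
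\end{rem}

Section~\ref{s:toric} lifts closed Reeb orbits to $\C^d$. Section~\ref{s:index} turns the lifts into critical points of a function of finitely many variables and computes their Morse indices. Proposition~\ref{prop:ineq} is proved in Section~\ref{s:cch}, and the two theorems in Sections~\ref{s:proof1} and~\ref{s:examples}.

\subsection*{Notation}
Closed Reeb orbits may be multiply covered and are taken up to time shift. They are contractible, except possibly for the simple orbit $\gamma_0$ underlying a given one. We set $S^1=\R/\Z$, $\T^d=\R^d/\Z^d$ and $\e(p)=\operatorname{diag}(e^{2\pi ip_1},\dots,e^{2\pi ip_d})$ for $p\in\R^d$. Inner products and dimensions are real. The Hamiltonian vector field of a function $g$ on $\C^d$ is $i\nabla g$.

\section{Toric contact manifolds}
\label{s:toric}

\subsection{Explicit models}

Let $C=\{y\in\R^{n+1}:\langle y,\nu_j\rangle\geq0,\ j=1,\dots,d\}$ be a strictly convex cone with non-empty interior and $d$ facets. It is \emph{good} if each face of codimension $k\leq n$ lies in exactly $k$ facets, and their normals are part of a basis of $\Z^{n+1}$. Define $\beta:\R^d\to\R^{n+1}$ by $\beta(e_j)=\nu_j$, and let $K\subset\T^d$ be the kernel of the induced map of tori. Put
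\[
\fk=\ker\beta\,,\qquad r=\dim\fk=d-n-1\,,\qquad \Gamma=\fk\cap\Z^d\,.
\]
Let $\phi(z)=\pi(|z_1|^2,\dots,|z_d|^2)$, so that $\langle p,\phi\rangle$ generates the flow $\e(tp)$ on $\C^d$. Let $\phi_K$ be the orthogonal projection of $\phi$ to $\fk$, and
\begin{equation}\label{eq:Z}
Z=\phi_K^{-1}(0)\setminus\{0\}=\{z:\ \text{for some $y\in C\setminus\{0\}$, } \pi|z_j|^2=\langle y,\nu_j\rangle\ \text{for all $j$}\}\,.
\end{equation}

We use two facts due to Lerman~\cite{Le1,Le2}. First, $K$ acts freely on $Z$, and the symplectization of the good toric contact manifold $(N,\xi)$ with moment cone $C$ is $Z/K$, with the Liouville form induced by $\lambda=\frac12\langle iz,dz\rangle$. Second, $Z$ is $2$-connected. Hence
\[
\pi_1(N)\cong\pi_0(K)\cong\Z^{n+1}/\Lambda\qquad\text{and}\qquad\pi_2(N)\cong\pi_1(K)=\Gamma\,.
\]
For $m\in\Z^d$ write $h(m)=\sum m_j$. The bundle $Z\times_K\C^d$ is the sum of $T(Z/K)$ and the trivial bundle with fibre $\fk\otimes\C$, so $c_1(\xi)$ takes the value $\pm h(m)$ on $m\in\Gamma$. Thus $h(\Gamma)=c\Z$, and $h$ induces the homomorphism $\Lambda\cong\Z^d/\Gamma\to\Z/c\Z$ of the Introduction.

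\subsection{Lifts of closed Reeb orbits}

Any contact form $\alpha$ is a section of the symplectization. Its preimage in $Z$ is $\Sigma=Z\cap\{H=1\}$, where $H:Z\to(0,\infty)$ is $K$-invariant and $H(sz)=s^2H(z)$ for $s>0$. Extend $H$ smoothly and positively over the unit sphere, average over $K$, and extend homogeneously to $\C^d$. The Hessian of $H$ is bounded on $\C^d\setminus\{0\}$, so $\nabla H$ is globally Lipschitz. The flow $\varphi^t$ of $H$ commutes with $K$ and preserves $\phi_K$. On $\Sigma$ it covers the Reeb flow of $\alpha$ on $N=\Sigma/K$.

For $A\in\fk$ and $T\in\R$ put
\[
H_{A,T}=\langle A,\phi\rangle+TH\,.
\]
Its flow is $\e(tA)\varphi^{Tt}$, which preserves $H$ and $\phi_K$.

\begin{defn}
A \emph{lift} is a triple $(A,T,z)$, where $A\in\fk$, $T>0$ and $z:S^1\to\Sigma$ is an orbit of $H_{A,T}$.
\end{defn}

The group $G=K\times S^1$ acts on loops, and hence on lifts, by $((\kappa,s)z)(t)=\kappa z(t-s)$.

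\begin{lem}\label{lem:lifts}
Every lift projects to a closed Reeb orbit of period $T$. The $G$-orbits of lifts of a given closed Reeb orbit $\gamma$ correspond bijectively, through $A$, to the points of a coset of $\Gamma$ in $\fk$. If $\gamma$ has multiplicity $k$, the stabilizer of a lift is cyclic of order $k$, generated by an element $(\kappa,1/k)$.
\end{lem}

\begin{proof}
The projection is contractible because $\Sigma$ is simply connected. Conversely, let $\gamma$ have period $T$. There is a unique $\kappa_\gamma\in K$ with $\varphi^T(z_0)=\kappa_\gamma z_0$ for all $z_0\in\Sigma$ over $\gamma$. As $\gamma$ is contractible, $\kappa_\gamma$ lies in the identity component $\fk/\Gamma$ of $K$. The lifts are the curves $\e(tA)\varphi^{Tt}(z_0)$ with $\e(A)=\kappa_\gamma^{-1}$, and for fixed $A$ they form one $G$-orbit. Finally, $(\kappa,s)$ fixes $z$ if and only if $z(s)=\kappa z(0)$. This requires $ks\in\Z$, and each such $s$ determines one $\kappa$.
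\end{proof}

\section{The Conley-Zehnder index}
\label{s:index}

\subsection{The index of a lift}

We normalize $\mu_{CZ}$ so that the path $e^{-i\delta t}$, $t\in[0,1]$, has index $-1$ when $0<\delta<2\pi$. It is additive under direct sums, and multiplying a path by a loop $\Phi$ adds twice the Maslov index $\mu_M(\Phi)$.

At $z\in\Sigma$ the vectors $z/2$ and $i\nabla H(z)$ are a symplectic basis of a plane. The tangent space to the $K$-orbit is isotropic and lies in the symplectic complement of this plane. Call a linear symplectic isomorphism
\[
\Phi:\C\oplus(\fk\oplus\fk^\ast)\oplus\C^n\to\C^d\,,\qquad (q,\theta,I,u)\mapsto\zeta\,,
\]
an \emph{adapted frame} at $z$ if it sends $1,i\in\C$ to these two vectors and is the infinitesimal action on $\fk$. Then $I=d\phi_K(\zeta)$, and $\C^n$ projects to a symplectic frame of $\xi$. Adapted frames form a $K$-equivariant principal bundle over $\Sigma$. Its structure group is block triangular and deformation retracts onto $Sp(2n)$, so it is connected.

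Given a lift $(A,T,z)$ of a nondegenerate orbit $\gamma$, choose a loop $\Phi(t)$ of adapted frames along $z$. Let $\Psi(t)\in Sp(2n)$ be the linearized Reeb flow in the induced frame of $\xi$, and set
\begin{equation}\label{eq:mu}
\mu(z)=\mu_{CZ}(\Psi)+2\mu_M(\Phi)\,,\qquad \deg z=\mu(z)+n-2\in\Z\,.
\end{equation}

\begin{lem}\label{lem:degree}
The integer $\deg z$ does not depend on $\Phi$ and is congruent to $\deg\gamma$ modulo $2c$. Replacing $A$ by $A+m$, with $m\in\Gamma$, increases it by $2h(m)$.
\end{lem}

\begin{proof}
A change of $\Phi$ changes the two terms of $\mu(z)$ by opposite amounts. Choose $\Phi$ to extend over a disk in $\Sigma$ bounded by $z$. Then $\mu_M(\Phi)=0$ and the frame of $\xi$ extends over a capping disk of $\gamma$, which gives the congruence. For $A+m$ use the loop $\e(tm)z(t)$ and the frames $\e(tm)\Phi(t)$, which give the same $\Psi$.
\end{proof}

\subsection{Finite dimensional reduction}
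\label{ss:reduction}

Let $H$ and $H'$ be the Hamiltonians of two contact forms and fix $R_1>0$. Let $g$ range over the functions $\langle A,\phi\rangle+TH+T'H'$ with $|A|,|T|,|T'|<R_1$. The $1$-periodic orbits of $g$ are the critical points of
\[
\Aa_g(z)=\int_0^1\Big(\tfrac12\langle-i\dot z,z\rangle-g(z)\Big)dt\,,\qquad z\in W^{1,2}(S^1,\C^d)\,.
\]
Let $E$ be the complex span of the Fourier modes $e^{2\pi ilt}e_j$ with $|l|\leq M$, and let $\Pi$ be the $L^2$-projection onto $E^\perp$. On $E^\perp$ the operator $-i\,d/dt$ has an inverse of norm less than $1/(2\pi M)$. Take $2\pi M$ larger than a common Lipschitz constant for the $\nabla g$. For each $x\in E$, the contraction mapping principle in $L^2$ gives a unique solution $w\in E^\perp$ of
\begin{equation}\label{eq:w}
w=(-i\,d/dt)^{-1}\,\Pi\,\nabla g(x+w)\,.
\end{equation}
It is a locally Lipschitz function of $(g,x)$ with values in $L^2$, and so, by~\eqref{eq:w}, in $W^{1,2}$. Put
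\[
z=x+w\qquad\text{and}\qquad F_g(x)=\Aa_g(z)\,.
\]
Equation~\eqref{eq:w} says that $d\Aa_g(z)$ vanishes on $E^\perp$. Hence $F$ is $C^1$ in $(g,x)$, and its derivatives are those of $\Aa$ with $w$ held fixed. Together with the uniqueness of $w$, this gives:
\begin{itemize}
\item[(F1)] $F_g$ is $G$-invariant and $F_g(sx)=s^2F_g(x)$ for $s\geq0$.
\item[(F2)] The map $x\mapsto z$ is an equivariant bijection from the critical points of $F_g$ to the $1$-periodic orbits of $g$.
\item[(F3)] The derivative of $F_g(x)$ in a direction $\dot g$ is $-\int_0^1\dot g(z)\,dt$. In particular, $g_1\leq g_2$ implies $F_{g_1}\geq F_{g_2}$.
\end{itemize}
A non-zero periodic orbit avoids the origin, and so do the loops $W^{1,2}$-close to it. By the implicit function theorem applied to~\eqref{eq:w}, $F$ is smooth in $(g,x)$ near the corresponding critical point.

Write $F(A,T,x)=F_{H_{A,T}}(x)$ and
\[
X=\{(A,x)\in\fk\times E:\ |A|<R_1,\ \|x\|_{L^2}=1\}\,.
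\]
By (F3), $\partial_TF<0$ for $x\neq0$. The equation
\begin{equation}\label{eq:f}
F(A,f(A,x),x)=0
\end{equation}
therefore defines a $G$-invariant $C^1$ function $f:\Omega\to(0,R_1)$ on the open set $\Omega\subset X$ where it has a solution in this interval. This function replaces the Rayleigh quotient of the Introduction.

By (F1) and (F2), $\nabla_xf=0$ if and only if $z$ is a periodic orbit of $H_{A,T}$ with $T=f(A,x)$. In that case (F3) gives
\begin{equation}\label{eq:dAf}
\nabla_Af=-\phi_K(z)/H(z)\,.
\end{equation}
So, after rescaling $z$, \emph{the critical points of $f$ are exactly the lifts $(A,T,z)$ with $|A|,T<R_1$, and the critical value is $T$.}

\subsection{Morse index and orientation}

For a smooth loop $S(t)$ of real symmetric $2d\times2d$ matrices, let
\[
Q_S(\zeta)=\int_0^1\langle-i\dot\zeta-S\zeta,\zeta\rangle\,dt\,.
\]
For large $M$ we can eliminate the $E^\perp$-component of $\zeta$ as in~\eqref{eq:w}. The resulting \emph{reduced form} on $E$ has the same nullity as $Q_S$, and depends continuously and monotonically on $S$. We denote its index by $\ind Q_S$, and use the same notation for forms with finitely many extra variables.

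The formula of Conley and Zehnder~\cite{CZ} (see also~\cite[\S6.1]{Lo}) states the following. If the fundamental solution $\Psi_S$ of $\dot\zeta=iS\zeta$ satisfies $\det(I-\Psi_S(1))\neq0$, then for large $M$
\begin{equation}\label{eq:CZ}
\ind Q_S=d+\dim E^-+\mu_{CZ}(\Psi_S)\,,
\end{equation}
where $E^-\subset E$ is spanned by the modes with $l<0$. The formula remains true if finitely many further modes are added to $E$: each adds $2$ to both sides if $l<0$, and nothing if $l>0$.

\begin{lem}\label{lem:index}
Let $(A,T,z)$ be a lift of a nondegenerate orbit $\gamma$. For large $M$, the corresponding critical $G$-orbit of $f$ is nondegenerate, with Morse index
\[
d+\dim E^--1+\mu(z)\,.
\]
The stabilizer preserves the orientation of the negative eigenspace $V$ of the Hessian if and only if $\gamma$ is good.
\end{lem}

\begin{proof}
Extend $f$ to be invariant under positive rescaling of $x$. By~\eqref{eq:f}, its Hessian is a positive multiple of the Hessian of $F(\cdot,T,\cdot)$. The latter is the reduction of
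\[
Q(B,\zeta)=Q_S(\zeta)-2\int_0^1\langle B,d\phi_K(\zeta)\rangle\,dt\,,\qquad B\in\fk\,,
\]
where $S(t)$ is the Hessian of $H_{A,T}$ at $z(t)$.

\emph{Nullity.} Write $\zeta=\Phi(t)(q,\theta,I,u)$ in adapted frames. The flow of $H_{A,T}$ commutes with dilations, with $\varphi^t$ and with $K$, so the constant vectors $(q,\theta,0,0)$ solve the linearized equation. In these coordinates the linearized flow is therefore generated by a quadratic Hamiltonian $L_t(I,u)$ that does not involve $q$ or $\theta$. Moreover, $L_t(0,u)$ generates $\Psi$.

For $s\in[0,1]$, let $Q^s$ be obtained from $Q$ by replacing $L_t$ with $L^s_t(I,u)=L_t(sI,u)$. The kernel of $Q^s$ consists of the periodic solutions of
\[
\dot q=0\,,\qquad\dot I=0\,,\qquad\int_0^1I\,dt=0\,,\qquad\dot u=i\nabla_uL^s_t\,,\qquad\dot\theta=\nabla_IL^s_t+B\,.
\]
Thus $I=0$. Then $u=0$ since $\gamma$ is nondegenerate, and $B=0$ since $\theta$ is periodic. Only constant $q$ and $\theta$ remain, so the nullity is $r+2$ for all $s$. For $s=1$ the $G$-orbit and the radial direction account for all of it, which proves nondegeneracy. Since the nullity is constant, $\ind Q=\ind Q^0$.

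\emph{Index.} The restriction of $Q^0$ to $B=0$ is a form $Q_{S_0}$. Its kernel contains the $r$-dimensional space of constant vectors $(0,0,I,0)$, which $Q^0$ pairs nondegenerately with the variable $B$. Hence $\ind Q^0=\ind Q_{S_0}+r$. Adding the non-negative form $\delta\int|(q,\theta,I)|^2dt$, with $\delta>0$ small, does not change $\ind Q_{S_0}$. The new fundamental solution is $\Phi(t)\big(e^{-i\delta t}\oplus\Psi(t)\big)\Phi(0)^{-1}$, where the first block acts on $\C\oplus\fk\oplus\fk^\ast\cong\C^{r+1}$. Its Conley-Zehnder index is $\mu(z)-(r+1)$, and~\eqref{eq:CZ} gives the stated Morse index.

\emph{Orientation.} Let $V_0\subset V$ be the subspace fixed by the generator $(\kappa,1/k)$ of the stabilizer. Being orthogonal, the generator has determinant $(-1)^{\dim V-\dim V_0}$ on $V$. Now $\dim V_0$ is the index of $Q$ restricted to loops with $\zeta(t+1/k)=\kappa\zeta(t)$. Choose adapted frames with the same symmetry, and choose $m\in\Z^d$ with $\e(m/k)=\kappa$. The substitution $\zeta(t)=\e(tm)\zeta_0(kt)$ turns these loops and frames into $1$-periodic ones, and turns the fixed part of $E$ into the span of the modes with $|m_j+kl|\leq M$. The two previous steps now apply with $\gamma_0$ in place of $\gamma$, and $\gamma_0$ is nondegenerate because $\gamma$ is. The terms $\dim E^-$ and $2\mu_M$ are even, so
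\[
\dim V_0\equiv d-1+\mu_{CZ}(\gamma_0)\quad\text{and}\quad\dim V\equiv d-1+\mu_{CZ}(\gamma)\pmod 2\,.\qedhere
\]
\end{proof}

\section{Invariance of cylindrical contact homology}
\label{s:cch}

We now prove Proposition~\ref{prop:ineq}. Compared with the sphere there is one new point: $\fk$ is not compact, and each orbit has a lattice of lifts. We cut off slowly outside a large ball in $\fk$ and compare densities.

Let $H$ and $H'$ correspond to $\alpha$ and $\alpha'$. Primes will mark objects associated with $\alpha'$. Multiplying $\alpha$ by a constant, we may assume that
\[
H\leq H'\leq bH\quad\text{for some $b>1$.}
\]
Fix $T_0>0$, and choose $\eps\in(0,T_0)$ such that $b\eps$ is smaller than all periods of $\alpha$ and $\alpha'$. By nondegeneracy, each form has finitely many closed orbits of period at most $bT_0$. Let $\Ss\subset\fk$ be the set of all $A$ that occur in their lifts. It is a finite union of cosets of $\Gamma$.

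\begin{lem}\label{lem:cutoff}
There is $D>0$ such that, for each $R>0$, some smooth function $\tau:\fk\to[\eps,T_0]$ has the following properties.
\begin{itemize}
\item[(i)] $\tau=T_0$ for $|A|\leq R$, $\tau=\eps$ for $|A|\geq R+D$, and $\tau$ is constant near each point of $\Ss$.
\item[(ii)] If $z$ is a $1$-periodic orbit of $H_{A,T}$ with $\eps\leq T\leq bT_0$ and $\phi_K(z)\neq0$, then $b\,|d\tau(A)|<|\phi_K(z)|/H(z)$. The same holds for $H'$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\eta>0$ such that the $2\eta$-balls around the points of $\Ss$ are disjoint. Consider the $1$-periodic orbits of $H_{A,T}$ with $H(z)=1$, $\eps\leq T\leq bT_0$ and $\operatorname{dist}(A,\Ss)\geq\eta$. The triples $(A\bmod\Gamma,T,z(0))$ form a compact set, on which $\phi_K\neq0$ by the definition of $\Ss$. So $|\phi_K|\geq\delta>0$ there, and likewise for $H'$.

Collapsing the $\eta$-ball inside each $2\eta$-ball, in the same way for all of them, gives a smooth map $\psi:\fk\to\fk$ that is constant on each $\eta$-ball, moves points by at most $2\eta$ and has bounded derivative. Let $\tau=\rho\circ\psi$, where $\rho$ is a radial function that decreases from $T_0$ to $\eps$ between the radii $R+2\eta$ and $R+D-2\eta$. For $D$ large, independently of $R$, we can arrange $b\,|d\tau|<\delta$.
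\end{proof}

Fix $R$ and $\tau$. Perform the reduction of Subsection~\ref{ss:reduction} with $R_1>\max(R+D,bT_0)$. Take $M$ so large that Lemma~\ref{lem:index} applies to the finitely many $G$-orbits of lifts, for either form, with $|A|\leq R+D$ and $T\leq bT_0$. Their Morse indices are then $\deg z+\ell$, with one constant $\ell$.

Call $\sigma:\fk\to[\eps,bT_0]$ \emph{admissible} if it is obtained from $\tau$, $b\tau$ and constants in $[\eps,bT_0]$ by finitely many maxima and minima. Consider the open sets
\[
X(\sigma)=\{(A,x)\in X:\ F(A,\sigma(A),x)<0\}\,.
\]
Inside $\Omega$ this is the set $\{f<\sigma\}$. Maxima and minima correspond to unions and intersections. For admissible $\sigma_0\leq\sigma_1$ that agree for $|A|\geq R+D$, put
\[
\Hh_j(\sigma_1,\sigma_0)=H^G_{j+\ell}\big(X(\sigma_1),X(\sigma_0);\Q\big)\,,\qquad j\in\Z\,,
\]
where $H^G_\ast$ is the singular homology of the Borel construction. Let $n_j(\sigma_1,\sigma_0)$ be the number of $G$-orbits of lifts of good orbits with $\deg z=j$ and $\sigma_0(A)\leq T<\sigma_1(A)$. The usual Morse inequalities hold for these sets.

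\begin{lem}\label{lem:morse}
For either contact form, $\rank\Hh_j(\sigma_1,\sigma_0)\leq n_j(\sigma_1,\sigma_0)$. For an even form equality holds.
\end{lem}

\begin{proof}
The compact set $Y=\{|A|\leq R+D,\ \eps\leq f\leq bT_0\}\subset\Omega$ contains $X(\sigma_1)\setminus X(\sigma_0)$. At each non-critical point of $Y$ there is a direction in which $f$, $f-\tau$ and $f-b\tau$ all have negative derivative. Indeed, take $-\nabla_xf$ if it is non-zero. Otherwise take $-\nabla_Af$, and use~\eqref{eq:dAf} and Lemma~\ref{lem:cutoff}(ii).

Near a critical orbit in $Y$, with stabilizer $G_0$, all admissible functions are constant. The equivariant Morse lemma~\cite{Wa} identifies a neighbourhood of the orbit with a neighbourhood of the zero section in $G\times_{G_0}(V^+\oplus V)$, in such a way that $f=\text{const}+|y_+|^2-|y_-|^2$. There we take the vector field $(-y_+,y_-)$. Patching these choices and averaging over $G$ gives a smooth invariant vector field, compactly supported in $\Omega$. Its forward flow preserves every $X(\sigma)$, and strictly decreases $f$ at the non-critical points of $Y$.

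Filter $X(\sigma_1)$ by the sets $X_s=X(\sigma_0)\cup(X(\sigma_1)\cap X(s))$, $\eps\leq s\leq bT_0$. Let $s<s'$ be such that no critical point in $Y$ has value in $(s,s')$. Let $O$ be the union of small boxes $\{|y_+|<\eta,\ |y_-|<2\eta\}$ around the critical orbits of value $s$ at which $\sigma_0\leq s<\sigma_1$. The open set $X_s\cup O$ is forward invariant. Every flow line in $X_{s'}$ enters it, since a flow line that stays in $X_{s'}\setminus X_s\subset Y$ accumulates on one of these orbits. So each compact subset of $X_{s'}$ is pushed into $X_s\cup O$ in finite time. By excision,
\[
H^G_\ast(X_{s'},X_s)\cong H^G_\ast(X_s\cup O,X_s)\cong\bigoplus H^{G_0}_\ast(V,V\setminus\{0\})\,,
\]
with one summand for each box. As $G_0$ is finite and the coefficients are rational, a summand is $\Q$ in degree $\dim V$ if $G_0$ preserves the orientation of $V$, and zero otherwise. The inequality follows from Lemma~\ref{lem:index} and the exact sequences of triples. For an even form all these groups lie in degrees of one parity, so all connecting maps vanish.
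\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
We may assume that $j$ is even, and we represent it by an integer. By (F3), $X(\sigma)\subset X'(\sigma)\subset X(b\sigma)$ for $\sigma=\tau$ and $\sigma=\eps$. These inclusions induce maps
\begin{equation}\label{eq:sandwich}
\Hh_j(\tau,\eps)\longrightarrow\Hh'_j(\tau,\eps)\longrightarrow\Hh_j(b\tau,b\eps)\,.
\end{equation}
Their composition involves only $\alpha$, and it also factors as
\[
\Hh_j(\tau,\eps)\to\Hh_j\big(\tau,\min(\tau,b\eps)\big)\to\Hh_j\big(\max(\tau,b\eps),b\eps\big)\to\Hh_j(b\tau,b\eps)\,.
\]
The first arrow is injective because there are no periods below $b\eps$, so $\Hh_j(\min(\tau,b\eps),\eps)=0$. The second is an excision isomorphism. The third is injective because $\alpha$ is even, so $\Hh_{j+1}(b\tau,\max(\tau,b\eps))=0$. Hence the first map in~\eqref{eq:sandwich} is injective, and Lemma~\ref{lem:morse} gives
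\begin{equation}\label{eq:count}
n_j(\tau,\eps)\leq n'_j(\tau,\eps)\,.
\end{equation}

Let $p$ and $p'$ be the numbers of good orbits of $\alpha$ and $\alpha'$ with degree $j$ modulo $2c$ and period less than $T_0$. By Lemmas~\ref{lem:lifts} and~\ref{lem:degree}, the $G$-orbits of lifts of degree $j$ of any one of them correspond to a coset of $\Gamma_0=\{m\in\Gamma:h(m)=0\}$. Let $r_0$ be the rank of $\Gamma_0$. Each coset has $(v_0+o(1))R^{r_0}$ points in the ball of radius $R$ as $R\to\infty$, where $v_0>0$ depends only on $\Gamma_0$. By Lemma~\ref{lem:cutoff}(i), inequality~\eqref{eq:count} implies
\[
p\,(v_0+o(1))\,R^{r_0}\leq p'\,(v_0+o(1))\,(R+D)^{r_0}\,.
\]
Since $D$ does not depend on $R$, we get $p\leq p'$. Now let $T_0\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
\label{s:proof1}

Applying Proposition~\ref{prop:ineq} in both directions shows that all even forms have isomorphic $C_\ast(N,\alpha)$. Contactomorphisms carry even forms to even forms and preserve $C_\ast$. This includes those that reverse the co-orientation, because $-\alpha$ has the same orbits as $\alpha$, run backwards, with the same indices. It remains to exhibit even toric forms and count their orbits.

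Choose $\nu\in\inte C^\vee$ with $\Q$-independent coordinates, and write $\nu=\beta(a)$ with all $a_j>0$. The Hamiltonian $H=\langle a,\phi\rangle$ defines a toric contact form $\alpha_\nu$ with Reeb vector $\nu$. Since $\nu$ does not lie in the span of any $n$ integer vectors, we have:
\begin{itemize}
\item[($\ast$)] if $T\nu+\sum_{j\in J}t_j\nu_j\in\Z^{n+1}$ with $T>0$ and $|J|\leq n$, then $|J|=n$ and no $t_j$ is an integer.
\end{itemize}
Label each edge of $C$ by the set $J$ of the $n$ facets that contain it, and consider the open prism
\[
\Delta_J=\Big\{T\nu+\sum_{j\in J}t_j\nu_j:\ T>0,\ 0<t_j<1\Big\}\,.
\]
The $\nu_j$, $j\in J$, span a facet of $C^\vee$, so together with $\nu$ they form a basis of $\R^{n+1}$.

\begin{lem}\label{lem:toric}
All closed orbits of $\alpha_\nu$ are nondegenerate and good. They correspond bijectively to pairs $(J,v)$, where $J$ is an edge and $v\in\Lambda\cap\Delta_J$. The orbit corresponding to $(J,v)$ has degree $2h(v)-2$. In particular, $\alpha_\nu$ is even.
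\end{lem}

\begin{proof}
A lift has the form $z(t)=\e(tp)z(0)$ with $p=A+Ta$. Let $J=\{j:z_j(0)=0\}$. By~\eqref{eq:Z} this is the set of facets through a non-zero point of $C$, so $|J|\leq n$. Periodicity means that $p_j\in\Z$ for $j\notin J$. Put $m_j=\lceil p_j\rceil$ and $t_j=m_j-p_j$. Then
\[
v=\beta(m)=T\nu+\sum_{j\in J}t_j\nu_j\,,
\]
and ($\ast$) shows that $J$ is an edge and $v\in\Lambda\cap\Delta_J$. Another lift of the same orbit changes $m$ by an element of $\Gamma$, so it gives the same $v$.

The points of $N$ over an edge form one circle. An orbit is therefore determined by $J$ and $T$, and hence by $(J,v)$. Conversely, any $v=\beta(m)\in\Delta_J$ with $m\in\Z^d$ is obtained by taking $p=m-\sum_{j\in J}t_je_j$ and $A=p-Ta\in\fk$.

Choose an adapted frame $\Phi(0)$ at $z(0)$ whose last summand is the coordinate space $\C^J$, and put $\Phi(t)=\e(tm)\Phi(0)$. Then $\mu_M(\Phi)=h(m)$ and $\Psi(t)=\operatorname{diag}(e^{-2\pi i\,t_jt})_{j\in J}$. The orbit is thus nondegenerate, and~\eqref{eq:mu} gives $\deg z=(2h(m)-n)+n-2$. The return maps of the orbit and of its underlying simple orbit are unitary maps of $\C^J$. So $\det(I-P)>0$ for both, and the orbit is good.
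\end{proof}

Suppose that $c=0$. The cones spanned by $\nu$ and the facets of $C^\vee$ subdivide $C^\vee$. By~($\ast$), each point of $\Lambda\cap\inte C^\vee$ is interior to one of them. Taking integer parts of its coordinates, we can write it uniquely as $v+\sum_{j\in J}l_j\nu_j$, with $J$ an edge, $v\in\Lambda\cap\Delta_J$ and $l_j\in\N_0$. Every such sum lies in $\inte C^\vee$. Hence
\[
\sum_{v\in\Lambda\cap\inte C^\vee}t^{h(v)}=\frac1{(1-t)^n}\sum_J\sum_{v\in\Lambda\cap\Delta_J}t^{h(v)}\,,
\]
and Lemma~\ref{lem:toric} gives (i).

Suppose that $c>0$. By Kronecker's theorem, every ray in the direction $\nu$ is dense in the torus $\R^{n+1}/c\Lambda$. Each $\Delta_J$ contains an open tube around such a ray, so it contains infinitely many points of every coset of $c\Lambda$ in $\Lambda$. The map $h$ is onto $\Z/c\Z$ and is constant on these cosets. This proves (ii) and completes the proof of Theorem~\ref{thm:main1}.\qed

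\section{Examples and proof of Theorem~\ref{thm:main2}}
\label{s:examples}

As in~\cite{AM1}, for $k\in\N_0$ take the cone with normals
\[
\nu_1=(1,0,1)\,,\quad\nu_2=(0,-1,1)\,,\quad\nu_3=(0,k,1)\,,\quad\nu_4=(-1,2k-1,1)\,.
\]
In the cyclic order $\nu_1,\nu_3,\nu_4,\nu_2$ these are the vertices of a convex quadrilateral $D_k$ of area $k+1$ in the plane at height one. Its sides are primitive vectors, so the cone is good and defines a contact $5$-manifold $(N_k,\xi_k)$.

Since $2\nu_3-\nu_1-\nu_4=(0,1,0)$, we have $\Lambda=\Z^3$. Also $c=0$, and $h$ is the last coordinate. Thus $N_k$ is simply connected, $H_2(N_k;\Z)\cong\Gamma\cong\Z$ and $c_1(\xi_k)=0$. In particular $N_k$ is spin. By Smale~\cite{Sm}, a closed simply connected spin $5$-manifold with $H_2\cong\Z$ is diffeomorphic to $S^2\times S^3$, and after composing with a reflection the diffeomorphism preserves orientation. On a closed oriented simply connected $5$-manifold, an almost contact structure is determined up to homotopy by $c_1$~\cite[\S8.1]{Ge}. So the $\xi_k$ are all homotopic.

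For $s\geq1$ the polygon $sD_k$ has area $(k+1)s^2$ and $4s$ lattice points on its boundary. By Pick's formula it has $(k+1)s^2-2s+1$ interior lattice points. Theorem~\ref{thm:main1}(i) gives
\begin{align*}
\sum_{s}\rank HC_{2s-2}(N_k,\xi_k;\Q)\,t^s&=(1-t)^2\sum_{s\geq1}\big((k+1)s^2-2s+1\big)t^s\\
&=kt+(2k+1)t^2+(2k+2)\sum_{s\geq3}t^s\,.
\end{align*}
These are the stated ranks, and $\rank HC_0=k$ distinguishes the $\xi_k$.\qed

\end{document}
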